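\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\po}{\partial\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Sharp threshold for an exponential PDE]{Finite time breakdown and the sharp threshold for strong solutions to a fourth order exponential PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal energy threshold for global strong solutions to the Neumann problem for $\pt u-\Delta e^{-\Delta u}+e^{-\Delta u}-1=0$ on a bounded $C^2$ domain in $\R^N$. The threshold is given by a variational formula and is positive exactly when $N\le 3$. Every datum below it has a global strong solution, while some data arbitrarily little above it develop a singularity in finite time. In particular, the smallness assumption in the theorem of Price and Xu cannot be dropped on any domain. We also show that, in every dimension, smallness of $\Delta u(\cdot,0)$ in $L^p(\Omega)$ guarantees global existence if and only if $p=\infty$. The singular solutions are obtained without symmetry, from a continuity argument and a Liouville theorem.
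\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
We study the problem
\begin{align}
\pt u&=\Delta e^{-\Delta u}-e^{-\Delta u}+1&&\text{in }\Omega_T=\Omega\times(0,T),\label{p1}\\
\nabla u\cdot\nu&=\nabla e^{-\Delta u}\cdot\nu=0&&\text{on }\po\times(0,T),\label{p2}\\
u(\cdot,0)&=u_0&&\text{in }\Omega,\label{p3}
\end{align}
where $\Omega\subset\R^N$ is a bounded domain with outer normal $\nu$. The unknown is the height of a crystal surface that moves by diffusion, evaporation and deposition \cite{GLLM}. Exponential models of this type go back to \cite{KDM,MW}.

For large data, the known global solutions of such models allow $\Delta u$ to be a measure \cite{LX,GLL}. Global solutions with bounded $\Delta u$ have been found on $\R^N$ and on the torus when $\Delta u_0$ is small in the Wiener algebra \cite{LS,GM,A,GLLM,FGMP}. On bounded domains with $N=2,3$, Price and Xu \cite{PX} obtain a global strong solution under the two conditions
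\begin{equation}\label{px}
\|e^{-\Delta u_0}\|_{W^{2,2}(\Omega)}<s_0,\qquad \|e^{\Delta u_0}\|_{\infty,\Omega}<s_1 ,
\end{equation}
with $s_0,s_1$ depending on $\Omega$. Here $\|\cdot\|_{p,\Omega}$ is the $L^p(\Omega)$ norm. To our knowledge, it has been open whether any smallness is needed. We show that it is, and we find the best constant for the energy.

Put $\W=\{v\in W^{2,2}(\Omega):\nabla v\cdot\nu=0\text{ on }\po\}$. We use the notion of solution from \cite{PX}.

\medskip
\noindent{\bf Definition.} A strong solution on $\Omega_T$ is a pair $(u,\rho)$ such that:
\begin{enumerate}
\item[(D1)] $u,\rho\in L^\infty(0,T;\W)\cap W^{1,2}(\Omega_T)$, and $\rho$ has a positive lower bound;
\item[(D2)] $\pt u=\Delta\rho-\rho+1$ and $-\Delta u=\ln\rho$ a.e., and $u(\cdot,0)=u_0$.
\end{enumerate}
It is global if this holds for every $T$.
\medskip

Our hypotheses are:
\begin{enumerate}
\item[(H1)] $N\ge1$ and $\Omega\subset\R^N$ is a bounded domain of class $C^2$;
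\item[(H2)] $u_0\in\W$ and $e^{-\Delta u_0}\in\W$.
\end{enumerate}
Define the energy and the threshold by
\begin{gather}
E(\rho)=\io\left((\Delta\rho)^2+|\nabla\rho|^2\right)dx,\nonumber\\
E_*=\inf\left\{E(\rho):\ \rho\in\W\cap C(\ob),\ \ \min_{\ob}\rho=0,\ \ \io\ln\rho\,dx\ge0\right\}.\label{estar}
\end{gather}

\begin{thm}[Main Theorem]\label{thm1}
Assume \textup{(H1)}.
\begin{enumerate}
\item[\textup{(i)}] $E_*>0$ if $N\le3$, and $E_*=0$ if $N\ge4$.
\item[\textup{(ii)}] Let \textup{(H2)} hold and $E(e^{-\Delta u_0})<E_*$. Then \eqref{p1}--\eqref{p3} has a unique global strong solution, and $\|\Delta u(\cdot,t)\|_{\infty,\Omega}$ decays exponentially. The same is true if $E(e^{-\Delta u_0})=E_*$ and $\Delta u_0$ is bounded.
\item[\textup{(iii)}] For every $s>E_*$ and $T>0$ there is a $u_0$ satisfying \textup{(H2)}, with $\Delta u_0\in C(\ob)$ and $E(e^{-\Delta u_0})<s$, for which no strong solution exists on $\Omega_T$.
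\end{enumerate}
\end{thm}

Since $\io\Delta u_0\,dx=0$, Jensen's inequality gives $\|e^{-\Delta u_0}\|^2_{W^{2,2}(\Omega)}\ge|\Omega|+E(e^{-\Delta u_0})/N$. So \eqref{px} can be met only if $s_0^2>|\Omega|$. By (i) and (ii), one may take $s_0^2=|\Omega|+E_*/N$ and $s_1=\infty$.

Part (iii) comes from a more precise result. We call $\rho_*\in\W\cap C(\ob)$ a \emph{touchdown profile} if $\io\ln\rho_*\,dx=0$ and, for some $x_0\in\Omega$, the function $\rho_*$ is positive on $\ob\setminus\{x_0\}$ and is a multiple of $|x-x_0|^2$ near $x_0$.

\begin{thm}\label{thm2}
Assume \textup{(H1)} and let $\rho_*$ be a touchdown profile. There are data $u_{0,n}$ satisfying \textup{(H2)}, positive times $T_n\to0$, and points $x_n\to x_0$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $e^{-\Delta u_{0,n}}=\gamma_n(\rho_*+g_n)$ is positive on $\ob$. Here $\gamma_n\to1$, and the $g_n\in C^\infty(\ob)$ are constant near $\po$ and tend to $0$ in $C^2(\ob)$. Also, $-\Delta u_{0,n}\to\ln\rho_*$ in $L^p(\Omega)$ for every $p<\infty$.
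\item[\textup{(ii)}] A strong solution with datum $u_{0,n}$ exists on $\Omega_T$ if and only if $T<T_n$. The function $\rho=e^{-\Delta u}$ extends continuously to $\ob\times[0,T_n]$, and for some $c>0$
\[
c^{-1}|x-x_n|^2\le\rho(x,T_n)\le c|x-x_n|^2\quad\text{on }\ob .
\]
\end{enumerate}
\end{thm}

Our last result concerns the exponent itself. It uses the $L^\infty$ norm, which is weaker than the Wiener norm and has the same scaling.

\begin{thm}\label{thm3}
Assume \textup{(H1)}.
\begin{enumerate}
\item[\textup{(i)}] There are $\delta_0,c>0$ such that every $u_0\in\W$ with $\|\Delta u_0\|_{\infty,\Omega}\le\delta_0$ has a unique global solution in the mild sense of \eqref{mild}--\eqref{urec}, and $\|\Delta u(\cdot,t)\|_{\infty,\Omega}\le c\|\Delta u_0\|_{\infty,\Omega}$. It is a strong solution if \textup{(H2)} holds.
\item[\textup{(ii)}] For all $p<\infty$ and $\delta,T>0$ there is a $u_0$ satisfying \textup{(H2)}, with $\Delta u_0\in C^\infty(\ob)$, $\|\Delta u_0\|_{p,\Omega}<\delta$ and $\Delta u_0>-\delta$, for which no strong solution exists on $\Omega_T$.
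\end{enumerate}
\end{thm}

The work closest to Theorem \ref{thm2} concerns thin films in one dimension. Bertozzi \cite{B} gave formal and numerical evidence of touchdown for $h_t+h^nh_{xxxx}=0$, which for $n=1$ is the principal part of \eqref{rho} below. Hilder and Jansen \cite{HJ} recently proved rupture for $h_t+(h^nh_{xxx})_x=0$ with $0<n<1$ and even data, by a modulation analysis near a parabola. We also work near a parabola, but by a different method. It needs no symmetry and applies in all dimensions. Unlike theirs, it gives neither the rate nor the stability of the singularity.

\subsection{Formal calculations for smooth solutions}
This subsection explains the ideas; the proofs come later. Applying $-\Delta$ to \eqref{p1}, we see that $\rho=e^{-\Delta u}$ satisfies
\begin{equation}\label{rho}
\pt\rho+\rho\,(\Delta^2\rho-\Delta\rho)=0 .
\end{equation}
As in \cite{PX}, $\io\ln\rho\,dx=0$ and $\frac{d}{dt}E(\rho)=-2\io(\pt\rho)^2/\rho\,dx$. Hence $\rho$ cannot reach zero if its energy starts below $E_*$.

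To produce a zero, we linearize the principal part of \eqref{rho} about $|x|^2$. This gives $\pt\Phi+|x|^2\Delta^2\Phi=0$. For $N\ge3$ and any polynomial $\mu$ there is a solution
\[
\Phi=\mu(t)-\frac{\mu'(t)}{2N(N-2)}|x|^2\ln|x|+\cdots .
\]
If $\mu$ changes sign, the linear theory predicts that $\rho$ becomes negative. However, the logarithm makes $\nabla^2\Phi$ unbounded, so the linearization may fail before $\rho$ vanishes.

Now the coefficient of the logarithm is proportional to the speed of $\min\rho$. A positive function of $t$ with a H\"older continuous derivative has a small derivative at every interior time at which it is small. So if $\rho$ stays positive on a whole time interval, and is not too small at the end of it, we expect bounds independent of $\min\rho$. We prove such bounds in Lemma \ref{key}, by the rescaling and Liouville method of Simon \cite{Si}. We then lower the datum by a constant. As long as the solution stays positive the linear prediction is accurate, so positivity must fail at some stage. For $N\le2$ the role of $\min\rho$ is taken by a local integral of $\ln\rho$.

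Section 2 contains the local theory and the analysis of the linearized equation. Theorem \ref{thm2} is proved in Section 3, and the other two theorems in Section 4. We write $B_k$ for the ball of radius $k$ about $0$, and $c$ for positive constants that may change from line to line. We fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

\section{Auxiliary Problems}

We first recall the local $L^p$ and Schauder estimates for parabolic equations \cite{So}.

\begin{lem}\label{reg}
Let $U'\Subset U$ be bounded open sets, $0<T\le1$ and $|\beta|\le1$. Let $a$ be continuous and positive on $\overline U\times[0,T]$. Suppose that $v$ and $f$ are bounded, that $\pt v,\nabla^4v\in L^2(U\times(0,T))$, and that
\[
\pt v+a(\Delta^2v-\beta\Delta v)=f,\qquad v(\cdot,0)\in C^5(\overline U).
\]
Then $v$ is H\"older continuous on $\overline{U'}\times[0,T]$. If $a$ and $f$ are H\"older continuous, so are $\pt v$ and $\nabla^jv$ for $j\le4$. The bounds depend only on $U,U'$, $\sup|v|$, the bounds and modulus of continuity of $a$, and the corresponding norms of $a$, $f$ and $v(\cdot,0)$. Away from $t=0$ no assumption on $v(\cdot,0)$ is needed. The analogous higher order estimates also hold.
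\end{lem}

Let $A=-\Delta$ with domain $\W$, a self-adjoint operator in $L^2(\Omega)$, and let $L=A^2+A$. Then $E(\rho)=\|L^{1/2}\rho\|_{2,\Omega}^2$. For $v$ of mean zero put $\|v\|_-=\|L^{-1/2}v\|_{2,\Omega}$. A \emph{mild solution} of $\pt z+Le^z=F$, $z(0)=z_0$, is a function $z$ such that $z$ and $\rho=e^z$ belong to $L^\infty(0,T;L^2(\Omega))$ and
\begin{equation}\label{mild}
z(t)+L\int_0^t\rho\,ds=z_0+\int_0^tF\,ds\quad\text{for }0\le t\le T .
\end{equation}
We take $F=0$ unless stated otherwise. A strong solution gives a mild solution $z=Au$. Conversely, if $z_0=Au_0$, then
\begin{equation}\label{urec}
u(t)=u_0-(A+1)\int_0^t(\rho-1)\,ds
\end{equation}
satisfies $Au=z$.

\begin{lem}\label{energy}
For given $z_0$ and $F$ there is at most one mild solution. If $F=0$, $z$ is bounded, and $\rho_0=e^{z_0}\in\W$, then $\io z\,dx$ is constant and
\begin{equation}\label{en}
E(\rho(t))+2\int_0^t\!\!\io\frac{(\pt\rho)^2}{\rho}\,dxds\le E(\rho_0).
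\end{equation}
If moreover $z_0=Au_0$, then \eqref{urec} defines a strong solution.
\end{lem}

\begin{proof}
This is the usual argument for monotone evolution equations. Integrating \eqref{mild} over $\Omega$ gives the assertion on the mean. Let $z,\tilde z$ be solutions with the same $F$ and the same initial mean. Expanding in eigenfunctions of $A$, we get
\begin{equation}\label{contr}
\frac12\frac d{dt}\|z-\tilde z\|_-^2=-\io(z-\tilde z)(\rho-\tilde\rho)\,dx\le0 .
\end{equation}
This proves uniqueness. In the same way, for $F=0$,
\[
\frac12\frac d{dt}\|z-z_0\|_-^2=-\io(z-z_0)\rho\,dx\le-\io(z-z_0)\rho_0\,dx\le\|z-z_0\|_-E(\rho_0)^{1/2}.
\]
Thus $\|z(h)-z_0\|_-^2\le h^2E(\rho_0)$. Now integrate \eqref{contr} with $\tilde z=z(\cdot+h)$, and note that $\|z(t+h)-z(t)\|_-^2=E\big(\int_t^{t+h}\rho\,ds\big)$. Dividing by $h^2$ and letting $h\to0$ gives \eqref{en}. Properties (D1) and (D2) follow from \eqref{en} and \eqref{urec}.
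\end{proof}

For a positive $b\in C(\ob)$, let $L_by=L(by)$. We regard $L_b$ as an operator in $L^\infty(\Omega)$, defined on those bounded $y$ for which $by\in D(L)$ and $L(by)$ is bounded.

\begin{lem}\label{sg}
The operator $-L_b$ generates an analytic semigroup in $L^\infty(\Omega)$. It takes values in $C(\ob)$ for $t>0$ and is strongly continuous on $C(\ob)$. In particular,
\begin{equation}\label{an}
\|L_b^je^{-tL_b}\|_{L^\infty\to L^\infty}\le ct^{-j}\quad\text{for }0<t\le1,\ \ j=0,1,2 .
\end{equation}
If $b=1$, this holds for all $t>0$.
\end{lem}

\begin{proof}
In each sector $|\arg t|\le\theta<\pi/2$, the Neumann heat kernel is bounded in modulus by $c|t|^{-N/2}\exp(c|t|-|x-y|^2/(c|t|))$; see \cite[Chapter 3]{D} and \cite[Chapters 6, 7]{O}. We have
\[
\lambda+L=(A+\beta_+)(A+\beta_-),\qquad \beta_\pm=\tfrac12\pm i\sqrt{\lambda-\tfrac14}.
\]
If $|\arg\lambda|\le3\pi/4$ and $|\lambda|$ is large, then $|\arg\beta_\pm|\le15\pi/16$. Write each $(A+\beta_\pm)^{-1}$ as a Laplace transform of the heat semigroup along a suitable ray. This shows that the kernel of $(\lambda+L)^{-1}$ is bounded by $|\lambda|^{N/4-1}K(|\lambda|^{1/4}(x-y))$, where $K\in L^1(\R^N)$ is radially decreasing.

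Split $\Omega$ into finitely many sets $S_i$, with constants $b_i\in b(\ob)$ such that $|b-b_i|\le\delta$ on $S_i$. Put $Pf=\sum_i(\lambda/b_i+L)^{-1}(1_{S_i}f)$. Then $\|P\|\le c/|\lambda|$ and $(\lambda/b+L)P=1+Q$, where
\[
|Qf(x)|\le c\|f\|_{\infty,\Omega}\io\big(|b(x)-b(y)|+\delta\big)|\lambda|^{N/4}K\big(c^{-1}|\lambda|^{1/4}(x-y)\big)\,dy .
\]
So $\|Q\|\le1/2$ for small $\delta$ and large $|\lambda|$. Then $y=b^{-1}P(1+Q)^{-1}f$ solves $(\lambda+L_b)y=f$, and $\|y\|_{\infty,\Omega}\le c\|f\|_{\infty,\Omega}/|\lambda|$. Testing the homogeneous equation with $b\bar y$ shows that this solution is unique. Hence $L_b$ is sectorial.

Its domain lies in $C(\ob)$ by elliptic regularity. It is dense there, because $b^{-1}e^{-sA}(by)\to y$ uniformly as $s\to0$ for continuous $y$. The first assertions now follow from \cite[Chapter 2]{L}. For $b=1$ and $t\ge1$, write $L^je^{-tL}=e^{-A}(e^AL^je^{-tL})$. The first factor maps $L^2$ to $L^\infty$, and the second has norm at most $ct^{-j}$ in $L^2$.
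\end{proof}

Let $Y_T$ be the Banach algebra of functions $y:(0,T]\to L^\infty(\Omega)$ with finite norm
\[
\|y\|_{Y_T}=\sup_t\|y(t)\|_{\infty,\Omega}+\sup_{s<t}\Big(\frac s{t-s}\Big)^{1/2}\|y(t)-y(s)\|_{\infty,\Omega}.
\]
The next lemma rests on maximal regularity in this space \cite[Section 4.3]{L}. For related results with rough data see \cite{KL}.

\begin{lem}\label{loc}
For each positive $b\in C(\ob)$ there are $\delta_0,c>0$ with the following property. If $T\le1$, $F\in C(\ob\times[0,T])$, and
\[
\delta:=\|z_0-\ln b\|_{\infty,\Omega}+T\sup|F|+\|e^{-tL_b}1-1\|_{Y_T}\le\delta_0,
\]
then \eqref{mild} has a solution with $\|z-\ln b\|_{Y_T}\le c\delta$. The map $z_0\mapsto z$ is Lipschitz from $L^\infty(\Omega)$ to $Y_T$, and $z\in C(\ob\times[0,T])$ if $z_0\in C(\ob)$. The last term in $\delta$ tends to $0$ as $T\to0$. If $b=1$ and $F=0$, that term vanishes and the restriction $T\le1$ can be dropped.
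\end{lem}

\begin{proof}
Write $S(t)=e^{-tL_b}$ and, for $G\in Y_T$,
\[
MG(t)=L_b\int_0^tS(t-\theta)G(\theta)\,d\theta=\int_0^tL_bS(t-\theta)\big(G(\theta)-G(t)\big)d\theta+(1-S(t))G(t).
\]
By \eqref{an}, $\|MG(t)\|_{\infty,\Omega}\le c\|G\|_{Y_T}$. For $s<t\le2s$ we have
\begin{align*}
MG(t)-MG(s)={}&\int_0^sL_b\big(S(t-\theta)-S(s-\theta)\big)\big(G(\theta)-G(s)\big)d\theta+\big(S(s)-S(t)\big)G(s)\\
&+\int_s^tL_bS(t-\theta)\big(G(\theta)-G(t)\big)d\theta+\big(1-S(t-s)\big)\big(G(t)-G(s)\big).
\end{align*}
The operator in the first integral has norm at most $c(t-s)/((t-\theta)(s-\theta))$. Hence each of the four terms is at most $c((t-s)/s)^{1/2}\|G\|_{Y_T}$, and $M$ is bounded on $Y_T$. If $G$ is continuous on $\ob\times[0,T]$, so is $MG$; at $t=0$ this follows by dominated convergence in the variable $\theta/t$.

Put $y=z-\ln b$ and $y_0=z_0-\ln b$. To solve \eqref{mild} it suffices to solve
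\[
y=S(t)y_0+(S(t)1-1)+\int_0^tS(t-\theta)F(\theta)\,d\theta-M(e^y-1-y).
\]
By \eqref{an}, the first three terms have norm at most $c\delta$ in $Y_T$. The map $y\mapsto e^y-1-y$ has Lipschitz constant $O(\delta)$ on a ball of radius $O(\delta)$. So the contraction principle applies and gives all the assertions on $z$. Finally, $\|S(t)g-g\|_{Y_T}\to0$ as $T\to0$ for $g\in D(L_b)$, and hence for $g=1$ by density.
\end{proof}

By Lemmas \ref{energy} and \ref{loc}, each positive $\rho_0\in C(\ob)$ has a maximal positive continuous solution $\rho$, defined on $\ob\times[0,T_*)$. We use three facts about it.
\begin{enumerate}
\item[(P1)] If $T_*<\infty$, then $\rho(\cdot,t)$ does not converge uniformly to a positive function as $t\to T_*$.
\item[(P2)] If $T<T_*$ and $\rho_{0,n}\to\rho_0$ uniformly, then for large $n$ the solutions $\rho_n$ exist beyond $T$, and they converge to $\rho$ uniformly on $\ob\times[0,T]$.
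\item[(P3)] If $\rho_0\in\W$ is smooth in an open set $U\subset\Omega$, then $\rho$ is a smooth solution of \eqref{rho} in $U\times[0,T_*)$.
\end{enumerate}
Fact (P1) follows from Lemma \ref{loc}. For (P2), apply that lemma finitely many times along the compact set $\{\rho(\cdot,t):t\le T\}$. For (P3), note that $L\rho=-\pt\rho/\rho\in L^2(\Omega_T)$ by \eqref{en}, and use Lemma \ref{reg} repeatedly with $a=v=\rho$.

We turn to the linearized equation. Let
\begin{equation}\label{a}
a(x)=\overline m+x\cdot Hx,\qquad 0\le\overline m\le1,\quad H\text{ symmetric},\quad \tfrac12\le H\le\tfrac32 .
\end{equation}
Let $\mathcal T$ be the space of compactly supported $\psi\in W^{2,2}(\R^N)$ with $\psi/\sqrt a\in L^2$. It contains every $\psi\in C_c^\infty$ with $\psi(0)=0$, and all of $C_c^\infty$ if $N\ge3$. Let $I$ be a closed interval. We call $\Phi\in C(\R^N\times I)$ a \emph{tempered solution} if
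\[
\int_{I\cap[-k,k]}\int_{B_k}\Big(\Phi^2+|\nabla^2\Phi|^2+\frac{(\pt\Phi)^2}a\Big)dxdt
\]
is bounded by a polynomial in $k$ and, for a.e. $t$,
\begin{equation}\label{lin}
\int_{\R^N}\Big(\frac{\pt\Phi\,\psi}a+\Delta\Phi\,\Delta\psi\Big)dx=0\quad\text{for all }\psi\in\mathcal T .
\end{equation}
Polynomials in $x$ of degree at most two, which we call \emph{quadratics}, are tempered solutions.

\begin{lem}\label{liou}
Let $\Phi$ be a tempered solution.
\begin{enumerate}
\item[\textup{(i)}] If $I=[s_0,s_1]$ and $\Phi(\cdot,s_0)=0$, then $\Phi=0$.
\item[\textup{(ii)}] If $I$ is unbounded below, then $\Phi$ is a polynomial in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\ge1$ and $\zeta=\chi(x/2k)$. The identity $\int\zeta^2|\nabla V|^2=-\int\zeta^2V\Delta V+\frac12\int V^2\Delta(\zeta^2)$ gives
\begin{equation}\label{comm}
\|\zeta^{-2}\Delta(\zeta^4V)-\zeta^2\Delta V\|_{2,B_{2k}}\le\tfrac14\|\zeta^2\Delta V\|_{2,B_{2k}}+ck^{-2}\|V\|_{2,B_{2k}}.
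\end{equation}
Suppose $V$ is a tempered solution with $V/\sqrt a$ locally square integrable. Test \eqref{lin} with $\zeta^4V$ and use $a\le ck^2$ on $B_{2k}$. This yields
\begin{equation}\label{cac}
\frac d{dt}\int\frac{\zeta^4V^2}a\,dx+\int\zeta^4(\Delta V)^2dx\le\frac c{k^2}\int_{B_{2k}}\frac{V^2}a\,dx .
\end{equation}

In case (i) we may take $V=\Phi=\int_{s_0}^t\pt\Phi$. Then $Z(k)=\int_I\int_{B_k}V^2/a$ satisfies $Z(k)\le c|I|k^{-2}Z(2k)$. Since $Z$ grows at most polynomially, iteration gives $Z=0$.

In case (ii), let $V$ be a mollification of $\pt\Phi$ in time. Then \eqref{cac} applies to each $\pt^jV$. Fix a time $t_1$ at which $V$ is defined, and put $Z_j(k)=\int_{t_1-k^2}^{t_1}\int_{B_k}(\pt^jV)^2/a$. With a cutoff in time, \eqref{cac} gives
\[
\int_{t_1-k^2}^{t_1}\int\zeta^4(\Delta\pt^jV)^2dxdt\le ck^{-2}Z_j(2k).
\]
Test the equation for $\pt^jV$ with $\zeta^4\pt^{j+1}V$ and use \eqref{comm} to obtain
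\[
Z_{j+1}(k)\le ck^{-2}Z_j(2k)^{1/2}Z_{j+1}(2k)^{1/2}.
\]
Let $\alpha_j=\limsup_{k\to\infty}\ln Z_j(k)/\ln k<\infty$. Unless $Z_{j+1}\equiv0$, the last inequality gives $0\le\alpha_{j+1}\le\alpha_j-4$. The number $\alpha_0$ is bounded independently of $t_1$ and of the mollifier. Hence $\pt^jV=0$ for a fixed $j$, and (ii) follows.
\end{proof}

We also need one explicit solution for $a=|x|^2$. Put $h_0=0$ if $N\le2$ and $h_0=1$ if $N\ge3$. Let
\[
h_1=\frac{|x|^3}{12}\ \ (N=1),\qquad h_1=\frac{|x|^2\ln|x|}{8\pi}\ \ (N=2),\qquad h_1=\frac{|x|^2\ln|x|}{2N(N-2)}\ \ (N\ge3).
\]
In the sense of distributions, $\Delta^2h_1$ is the Dirac mass $\boldsymbol\delta$ at $0$ if $N\le2$, and is $|x|^{-2}$ if $N\ge3$. Recall that
\[
|x|^2\Delta^2|x|^q=q(q-2)(q+N-2)(q+N-4)|x|^{q-2}.
\]
The coefficient is nonzero for $q\ge4$. By this identity and its derivative in $q$, we can solve $|x|^2\Delta^2h_j=h_{j-1}$ for $j=2,3,4$. The solutions have the form $h_j=c_j|x|^{2j+1}$ if $N=1$, and $h_j=|x|^{2j}(c_j\ln|x|+c_j')$ if $N\ge2$. Set
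\begin{equation}\label{phis}
\mu(t)=t^4-t^3,\qquad\Phi_*=\sum_{j=0}^4(-1)^j\mu^{(j)}(t)h_j(x),\qquad\varphi=\Phi_*(\cdot,0)=6h_3+24h_4 .
\end{equation}
For $N\le2$ and $a=|x|^2$, every $\psi\in\mathcal T$ vanishes at $0$. It follows that $\Phi_*$ is a tempered solution in every dimension. Moreover,
\begin{equation}\label{phis2}
\Phi_*(0,t)=\mu(t)\ \text{ if }N\ge3,\qquad\Delta^2\Phi_*+\mu'(t)\boldsymbol\delta\in L^1_{\rm loc}\ \text{ if }N\le2 .
\end{equation}

\section{Proof of Theorem \ref{thm2}}

Equation \eqref{rho} is invariant under $\rho\mapsto\gamma\rho(x,\gamma t)$ for $\gamma>0$. We therefore ignore the constraint $\io\ln\rho\,dx=0$ until the end, and assume that $x_0=0$ and $\rho_*=|x|^2$ on $B_{2R}\Subset\Omega$. The radius $R$ is fixed, and is small in terms of $N$ as required below.

Let $0<\ep\le1$ and let $r>0$ be small. With $\varphi$ as in \eqref{phis}, put $\varphi_r(x)=\big(\chi(x/|\ln r|)-\chi(x|\ln r|)\big)\varphi(x)$. We consider the data
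\begin{equation}\label{data}
\rho_0(x)=\rho_*(x)+\sigma+\ep r^{9/4}\varphi_r(x/r),\qquad0<\sigma\le r^2 .
\end{equation}
Uniformly in $r$, we have $|\varphi_r|\le c|x|^2(1+|x|)^7$ and $|\nabla^j\varphi_r|\le c(1+|x|)^{9-j}$ for $j\le5$. So, as $r\to0$, the last term in \eqref{data} is $o(1)|x|^2$ and tends to $0$ in $C^2$.

Introduce the weight
\[
w(s)=\min\big\{s^{1/16},\ s^{1/8}(1+s/r^2)^4\big\}.
\]
It satisfies
\begin{equation}\label{w}
w(s)\ge s^{1/8}\ \text{ for }s\le1,\qquad w(\lambda s)\le\lambda^{1/16}(1+\lambda)^5w(s)\ \text{ for }\lambda>0 .
\end{equation}
On the support of $\varphi_r(\cdot/r)$, the quantity $S=\rho_0/r^2$ satisfies $|x/r|^2\le2S\le c|\ln r|^2$. There $w(\rho_0)=r^{1/4}S^{1/8}(1+S)^4$ for small $r$. The bounds on $\varphi_r$ thus give
\begin{equation}\label{db}
\rho_0^{j/2-1}|\nabla^j\rho_0|\le c\ep\,w(\rho_0)\quad\text{in }B_{2R},\quad j=3,4,5 .
\end{equation}

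We shall move the pair $(\sigma,T)$ along the connected set
\[
\Gamma=\big(\{r^2\}\times[0,2r^2]\big)\cup\big((0,r^2]\times\{2r^2\}\big).
\]
Let $\rho$ be the maximal solution with datum \eqref{data}. If $T<T_*$, define for $0\le t\le T$
\[
m(t)=\min_{\overline B_R}\rho(\cdot,t),\qquad\tau(t)=\min\Big\{r^2,\ \min_{0\le t'\le T}\big(m(t')^{3/4}+|t-t'|\big)\Big\}.
\]
The function $\tau$ is positive and has Lipschitz constant at most $1$. We call $(\sigma,T)\in\Gamma$, and the corresponding solution, \emph{admissible} if $T<T_*$ and, on $\overline B_R\times[0,T]$,
\begin{align}
|\nabla^2\rho-2\,\mathrm{Id}|&\le1,\label{A1}\\
|\pt\rho|+\sqrt\rho\,|\nabla^3\rho|&\le w(\rho)+\tau^{1/4}\rho^{-1/8}.\label{A2}
\end{align}
In \eqref{A1} we use the operator norm. Our aim is to show that both inequalities are then strict.

\begin{lem}\label{first}
For small $r$, an admissible solution satisfies $|\nabla^2\rho-2\,\mathrm{Id}|\le\frac12$ on $\overline B_R\times[0,T]$. The minimum $m(t)$ is attained at a single point $\xi(t)$, with $|\xi(t)|\le5r$. On the same set,
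\begin{gather}
|\pt\rho|\le2\rho^{1/16}\le2,\qquad|\nabla^2\rho(x,t)-\nabla^2\rho(\xi(t),t)|\le c|x-\xi(t)|^{1/8},\label{f1}\\
m(t)+\tfrac12|x-\xi(t)|^2\le\rho(x,t)\le m(t)+\tfrac32|x-\xi(t)|^2.\label{f2}
\end{gather}
Furthermore, uniformly in $\ep,\sigma,T$,
\begin{equation}\label{f3}
\big\|1_{\Omega\setminus B_{R/2}}(\ln\rho-\ln\rho_*)\big\|_{Y_T}\to0\quad\text{as }r\to0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\tau\le\rho^{3/4}$, the right side of \eqref{A2} is at most $2\rho^{1/16}$. Hence $\rho\le1$ and $|\rho-\rho_0|\le4r^2$ on $\overline B_R$. This and \eqref{A1} give the assertion on $\xi$ and \eqref{f2}.

It follows that $|\nabla^3\rho|\le2\rho^{-7/16}\le c|x-\xi|^{-7/8}$, and integration along rays gives \eqref{f1}. For small $R$ the oscillation of $\nabla^2\rho(\cdot,t)$ on $\overline B_R$ is therefore at most $1/4$. As $r\to0$ we have $\rho\to|x|^2$ uniformly on $\overline B_R$, so the average of $\nabla^2\rho$ with weight $\chi(x/R)$ tends to $2\,\mathrm{Id}$. This proves the first assertion.

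For \eqref{f3}, put $b=\rho_*+\chi(4x/R)$, $\zeta=\chi(2x/R)$ and $\tilde\rho=\zeta b+(1-\zeta)\rho$. On $B_R\setminus B_{R/8}$ the function $\rho$ is uniformly positive and uniformly Lipschitz in $(x,t)$. Lemma \ref{reg} then bounds its derivatives up to order four on $B_{R/2}\setminus B_{R/4}$. Hence $\ln\tilde\rho$ solves \eqref{mild} with a smooth, uniformly bounded $F$ supported in $B_{R/2}$. Its initial value is $\ln b+O(r^2)$. Lemma \ref{loc} and uniqueness give $\|\ln\tilde\rho-\ln b\|_{Y_T}\to0$.
\end{proof}

Next we rescale. Consider admissible solutions $\rho_n$ with parameters $r_n\to0$, $\ep_n$, $\sigma_n$, $T_n$. Take $t_n\in[0,T_n]$ and $d_n\to0$ with $m_n(t_n)\le d_n^2$. Define
\[
a_n(x,t)=d_n^{-2}\rho_n\big(\xi_n(t_n)+d_nx,\ t_n+d_n^2t\big),\qquad t\in I_n=\big[-t_n/d_n^2,\ (T_n-t_n)/d_n^2\big].
\]
Here $x$ ranges over the rescaled copies of $B_R$, which exhaust $\R^N$. Let $\hat m_n(t)$ be the minimum of $a_n(\cdot,t)$ and let $\hat\xi_n(t)$ be the point where it is attained. Put
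\[
\omega_n=w_n(d_n^2)+\tau_n(t_n)^{1/4}d_n^{-1/4},\qquad\text{so that}\quad d_n^{1/4}\le\omega_n\le2d_n^{1/8}.
\]
Suppose we are given numbers $\eta_n\to0$ and quadratics $p_n$ such that
\begin{equation}\label{eta}
\omega_n+\|a_n(\cdot,0)-p_n\|_{2,B_1}\le c\eta_n ,
\end{equation}
and set $\Phi_n=(a_n-p_n)/\eta_n$. By \eqref{db} and \eqref{w},
\begin{equation}\label{init}
|\nabla^j\Phi_n|\le c\ep_na_n^{17/16-j/2}(1+a_n)^5\quad\text{at }t=\min I_n,\quad j=3,4,5 .
\end{equation}

\begin{lem}\label{comp}
Along a subsequence, $I_n$ converges to a closed interval $I$, and $a_n\to a$ and $\hat\xi_n\to0$ uniformly on bounded sets, with $a$ as in \eqref{a}. There is a tempered solution $\Phi$ on $I$ such that
\[
\Phi_n(\cdot,s_n)\to\Phi(\cdot,s)\quad\text{in }C^1_{\rm loc}(\R^N),\ W^{2,2}_{\rm loc}(\R^N)\text{ and }C^4_{\rm loc}(\{a>0\})
\]
whenever $I_n\ni s_n\to s$.
\end{lem}

\begin{proof}
By \eqref{f1}, $|\pt a_n|\le2d_n^{1/8}a_n^{1/16}$ and $|\nabla^2a_n(x,0)-\nabla^2a_n(0,0)|\le c|d_nx|^{1/8}$. With \eqref{A1} and \eqref{f2}, this gives the convergence of $a_n$ and $\hat\xi_n$, and also $\hat m_n\to\overline m$. From \eqref{A2} and the Lipschitz continuity of $\tau_n$ we get
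\begin{equation}\label{sc}
|\pt\Phi_n|+\sqrt{a_n}\,|\nabla^3\Phi_n|\le\frac{w_n(d_n^2a_n)}{\eta_n}+\frac{\omega_n+d_n^{1/4}|t|^{1/4}}{\eta_n}\,a_n^{-1/8}.
\end{equation}

Write $y=|x-\hat\xi_n(t)|$. We claim that for $|x|,|t|\le k$ and large $n$,
\begin{equation}\label{bds}
|\pt\Phi_n|+y|\nabla^3\Phi_n|+|\nabla^2\Phi_n|\le C_ky^{-1/4},\qquad|\Phi_n|+|\nabla\Phi_n|\le C_k,
\end{equation}
where $C_k$ grows polynomially. The bounds on $\pt\Phi_n$ and $\nabla^3\Phi_n$ follow from \eqref{sc}, \eqref{w} and \eqref{f2}. The first of them and \eqref{eta} bound $\Phi_n(\cdot,t)$ in $L^2(B_1\setminus B_{1/2})$. The second then bounds it in $C^2$ on that set. Integration along rays from $\hat\xi_n(t)$ proves the claim.

By \eqref{rho},
\begin{equation}\label{eqn}
\frac{\pt\Phi_n}{a_n}+\Delta^2\Phi_n=\theta_n,\qquad\theta_n=\frac{d_n^2}{\eta_n}\Delta a_n=d_n^2\Delta\Phi_n+\frac{d_n^2}{\eta_n}\Delta p_n .
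\end{equation}
Here $\theta_n\to0$ uniformly, and the constants $\Delta p_n$ are bounded. On compact subsets of $\{a>0\}$ the $a_n$ are uniformly positive and Lipschitz for bounded times. So Lemma \ref{reg} gives uniform H\"older bounds there for $\pt\Phi_n$ and $\nabla^j\Phi_n$, $j\le4$; near $\min I_n$ we use \eqref{init}. These bounds and \eqref{bds} give the stated convergence.

It remains to examine the origin. Let $\zeta=\chi(x/2)$ and $f_n=\Delta\Phi_n$. By \eqref{eqn},
\[
\frac12\frac d{dt}\int\zeta f_n^2\,dx+\int\zeta\frac{(\pt\Phi_n)^2}{a_n}\,dx=\int\pt\Phi_n\,\big(\zeta\theta_n+2\nabla\zeta\cdot\nabla f_n+f_n\Delta\zeta\big)dx .
\]
The right side and $\int\zeta f_n^2$ are bounded by \eqref{bds}. Hence $\pt\Phi_n/\sqrt{a_n}$ converges to $\pt\Phi/\sqrt a$ weakly in $L^2_{\rm loc}$, and the growth condition for tempered solutions holds.

Given $\psi\in\mathcal T$, test \eqref{eqn} with $\psi(x-\hat\xi_n(t))$ times a test function of $t$, and translate $x$ by $\hat\xi_n(t)$. For large $n$, \eqref{f2} gives $a_n(x+\hat\xi_n(t),t)\ge a(x)/4$. So $\psi(x)/\sqrt{a_n(x+\hat\xi_n(t),t)}$ converges to $\psi/\sqrt a$ strongly in $L^2$, by dominated convergence. Passing to the limit gives \eqref{lin}. By separability, the exceptional set of times can be chosen independently of $\psi$.
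\end{proof}

The next lemma records what the positivity of $\rho_n$ implies for $\Phi$.

\begin{lem}\label{pos}
In the situation of Lemma \ref{comp}, suppose that $I_n\ni s_n\to s$ and $\hat m_n(s_n)=o(\eta_n^2)$. Let $t$ be an interior point of $I$.
\begin{enumerate}
\item[\textup{(i)}] $\Phi(0,t)\ge\Phi(0,s)$.
\item[\textup{(ii)}] If $\Delta^2\Phi-J\boldsymbol\delta\in L^1_{\rm loc}(\R^N\times I)$ for a continuous function $J$ of time, then $\int_s^tJ\,dt'\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi=\hat\xi_n(t)$ and $\xi'=\hat\xi_n(s_n)$. Part (i) follows from
\[
0<a_n(\xi',t)=\hat m_n(s_n)+\eta_n\big(\Phi_n(\xi',t)-\Phi_n(\xi',s_n)\big).
\]

For (ii), put $P(x)=a_n(\xi+x,t)$ and $Q(x)=a_n(\xi'+x,s_n)$. Both have zero gradient at $0$. By \eqref{bds}, $|\nabla^2(Q-P)|\le c\eta_n|x|^{-1/4}$ on $B_1$. Therefore
\[
Q-P\le\hat m_n(s_n)+c\eta_n|x|^{7/4},\qquad P\ge|x|^2/2\quad\text{on }B_1 .
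\]
Let $\zeta=\chi(x/h)$ with $0<h\le1$. Since $\int_{B_1}\ln(1+2m/|x|^2)\,dx\le c\sqrt m$, we obtain
\begin{equation}\label{mass}
\int\zeta(x-\xi')\ln a_n(x,s_n)\,dx-\int\zeta(x-\xi)\ln a_n(x,t)\,dx=\int\zeta\ln\frac QP\,dx\le o(\eta_n)+c\eta_nh^{3/4}.
\end{equation}
By uniform convexity,
\[
|\xi-\xi'|\le|\nabla a_n(\xi,s_n)|=\eta_n|\nabla\Phi_n(\xi,s_n)-\nabla\Phi_n(\xi,t)|\le c\eta_n .
\]
Also, $\int\nabla\zeta\,\ln a\,dx=0$, because $\zeta$ and $a$ are even. So replacing $\xi'$ by $\xi$ in the first integral of \eqref{mass} changes it by $o(\eta_n)$. After this replacement, \eqref{eqn} shows that the left side equals
\[
\eta_n\int_{s_n}^t\int\zeta(x-\xi)(\Delta^2\Phi_n-\theta_n)\,dxdt'.
\]
Divide by $\eta_n$ and let $n\to\infty$ to get $\int_s^t\int\Phi\,\Delta^2\zeta\,dxdt'\le ch^{3/4}$. Now let $h\to0$.
\end{proof}

\begin{lem}\label{end}
Fix $\ep\in(0,1]$. For small $r$, every admissible pair satisfies $\sigma\ge r^{8/3}$ and
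\begin{equation}\label{M}
m(t)\ge r^{8/3}\quad\text{for all }t\in[0,T]\text{ with }t\ge T-r^2/2 .
\end{equation}
\end{lem}

\begin{proof}
Note that $m(0)=\sigma$ and $\xi(0)=0$. If $\sigma=r^2$, then \eqref{f1} gives $m^{15/16}\ge r^{15/8}-4r^2$, and the claim holds. So if the lemma fails, there are admissible solutions with $r_n\to0$ and $T_n=2r_n^2$ such that
\[
m_n(r_n^2s_n)<r_n^{8/3},\qquad s_n\to s\in\{0\}\cup[3/2,2].
\]
Apply Lemma \ref{comp} with $t_n=0$, $d_n=r_n$, $\eta_n=r_n^{1/4}$ and $p_n=|x|^2+\sigma_n/r_n^2$. Condition \eqref{eta} holds because $\tau_n\le r_n^2$ and $\Phi_n(\cdot,0)=\ep\varphi_{r_n}$.

We have $\hat m_n(s_n)\le r_n^{2/3}=o(\eta_n^2)$. Hence $a=|x|^2$, $I=[0,2]$ and $\Phi(\cdot,0)=\ep\varphi$. By Lemma \ref{liou}(i), $\Phi=\ep\Phi_*$. Lemma \ref{pos} and \eqref{phis2} now give $\mu(1/2)\ge\mu(s)\ge0$. But $\mu(1/2)<0$.
\end{proof}

\begin{lem}\label{key}
There are $\ep_0,r_0>0$ such that, for $\ep\le\ep_0$ and $r\le r_0$, every admissible solution with property \eqref{M} satisfies \eqref{A2} with strict inequality.
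\end{lem}

\begin{proof}
Suppose not. Then there are such solutions $\rho_n$, with $\ep_n,r_n\to0$, for which equality holds in \eqref{A2} at points $(x_n,t_n)$. Put $d_n^2=\rho_n(x_n,t_n)$. We pass to subsequences without comment.

\smallskip
\emph{Step 1: $d_n\to0$.} By Lemma \ref{first}, $\rho_n\to\rho_*$ uniformly. So if $d_n\not\to0$, then $x_n\to\bar x$ with $0<|\bar x|\le R$. Near $\bar x$ the $\rho_n$ are equicontinuous and uniformly positive, with initial values $|x|^2+\sigma_n$. By Lemma \ref{reg}, $\pt\rho_n$ and $\nabla^3\rho_n$ are equicontinuous there. Since $t_n\to0$, the left side of \eqref{A2} at $(x_n,t_n)$ tends to $2N|\bar x|^2$. The right side is at least $|\bar x|^{1/4}+o(1)$. This is impossible if $2NR^{7/4}<1$, as we may assume.

\smallskip
\emph{Step 2: the limit is not a quadratic.} Let $p_n$ be the orthogonal projection of $a_n(\cdot,0)$ onto the quadratics in $L^2(B_1)$. Put
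\[
\eta_n=\omega_n+\|a_n(\cdot,0)-p_n\|_{2,B_1}.
\]
By \eqref{f1}, $\eta_n\to0$, so Lemma \ref{comp} applies. By \eqref{f2}, the rescaled points $\hat x_n=(x_n-\xi_n(t_n))/d_n$ converge to a point where $a=1$. The assumed equality reads
\[
|\pt\Phi_n(\hat x_n,0)|+|\nabla^3\Phi_n(\hat x_n,0)|=\frac{\omega_n}{\eta_n}=1-\|\Phi_n(\cdot,0)\|_{2,B_1}.
\]
If $\Phi(\cdot,0)$ were a quadratic, it would vanish by orthogonality. The right side would then tend to $1$. The left side would tend to $0$, by $C^4$ convergence and \eqref{eqn}. So $\Phi(\cdot,0)$ is not a quadratic. The remaining steps contradict this.

\smallskip
\emph{Step 3: the case where $t_n/d_n^2$ is bounded.} At the left endpoint of $I_n$, \eqref{init} and \eqref{f2} give $|\nabla^3\Phi_n|\le c\ep_n|x-\hat\xi_n|^{-7/8}$ on bounded sets. This tends to $0$ in $L^1_{\rm loc}$. So $\Phi$ is a quadratic at the left endpoint of $I$. By Lemma \ref{liou}(i) it is the same quadratic at $t=0$, contrary to Step 2.

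\smallskip
\emph{Step 4: if $t_n/d_n^2\to\infty$, then $\pt\Phi$ is constant.} Now $I\supset(-\infty,0]$, and $d_n/r_n\to0$ because $t_n\le2r_n^2$. Let $\kappa=\lim d_n^{1/4}/\eta_n\in[0,1]$. From \eqref{sc} and the definition of $w$ we obtain
\begin{equation}\label{lim}
|\pt\Phi|+\sqrt a\,|\nabla^3\Phi|\le\kappa a^{1/8}+(1+\kappa|t|^{1/4})a^{-1/8}\quad\text{for }x\ne0 .
\end{equation}
By Lemma \ref{liou}(ii), $\Phi$ is a polynomial in $t$. Letting $t\to-\infty$ in \eqref{lim}, we see that $\Phi=\Phi(\cdot,0)+tG(x)$, with $\nabla^3G=0$ for $x\neq0$. The function $G$ is continuous and is $O(|x|^{1/4})$ at infinity. Hence it is constant.

\smallskip
\emph{Step 5: $\Phi$ is stationary and biharmonic.} Observe first that if $G=0$, then \eqref{lin} gives $\Delta^2\Phi=J\boldsymbol\delta$ for a constant $J$, and $J=0$ when $N\ge3$.

Suppose $\kappa=0$. Letting $|x|\to\infty$ in \eqref{lim} gives $G=0$. For $N\le2$, the flux $J=\int_{\partial B_k}\nabla\Delta\Phi\cdot\frac x{|x|}$ is $O(k^{N-9/4})$ as $k\to\infty$. So $J=0$ in this case too.

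Suppose $\kappa>0$. Then $\omega_n\le\eta_n\le cd_n^{1/4}$, and so $\tau_n(t_n)\le cd_n^2=o(r_n^2)$. By the definition of $\tau_n$ there are times $t_n'=t_n+d_n^2s_n$, with $s_n\to s\in\R$, such that
\[
m_n(t_n')\le cd_n^{8/3}=o(r_n^{8/3}).
\]
By \eqref{M}, $T_n-t_n'\ge r_n^2/2$. Consequently $I=\R$. Moreover, $\hat m_n(s_n)\le cd_n^{2/3}=o(\eta_n^2)$, so Lemma \ref{pos} applies for $t$ on both sides of $s$. Part (i) gives $(t-s)G\ge0$ for all $t$, so $G=0$. Part (ii) then gives $(t-s)J\le0$ for all $t$, so $J=0$.

In both cases $\Phi(\cdot,0)$ is biharmonic on $\R^N$ and has polynomial growth, so it is a polynomial. By \eqref{lim}, its third derivatives vanish at infinity. Thus it is a quadratic, contrary to Step 2.
\end{proof}

We can now finish the proof of Theorem \ref{thm2}. By \eqref{db} and \eqref{rho}, the left side of \eqref{A2} at $t=0$ is at most $c\ep w(\rho_0)+3N\rho_0$. For small $R$ we have $3N\rho_0\le\frac12\rho_0^{1/8}$ on $\overline B_R$. Fix $\ep\le\ep_0$ with $c\ep\le\frac12$, and then let $r$ be small. The pair $(r^2,0)$ is admissible.

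By Lemmas \ref{first}, \ref{end} and \ref{key}, every admissible pair satisfies \eqref{A1} and \eqref{A2} strictly. By (P2), (P3) and Lemma \ref{reg}, the condition $T<T_*$ is open. Where it holds, all terms in \eqref{A1} and \eqref{A2} depend continuously on $(\sigma,T,x,t)$. Hence the admissible pairs form a nonempty, relatively open subset of $\Gamma$. By Lemma \ref{end}, this subset omits the pairs with $\sigma<r^{8/3}$.

Since $\Gamma$ is connected, some pair $(\sigma,T)\in\Gamma$ is a limit of admissible pairs but is not admissible. For this pair $T_*\le T\le2r^2$, because otherwise \eqref{A1} and \eqref{A2} would pass to the limit.

By (P2), the corresponding solution inherits the bounds \eqref{f1}--\eqref{f3} on $[0,T_*)$. By \eqref{f1} and \eqref{f3}, $\rho(\cdot,t)$ converges uniformly on $\ob$ as $t\to T_*$. The limit is positive outside $B_{R/2}$, and on $\overline B_R$ it satisfies \eqref{f2} for some $m\ge0$ and $|\xi|\le5r$. By (P1), $m=0$. Thus $\rho(x,T_*)$ is comparable to $|x-\xi|^2$ on $\ob$.

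Finally, let $r\to0$ along a sequence. Then $\rho_0-\rho_*\to0$ in $C^2(\ob)$ and $\rho_0\ge\rho_*/2$, so $\ln\rho_0\to\ln\rho_*$ in $L^p(\Omega)$ for all $p<\infty$. Undo the initial scaling, and scale once more by factors $\gamma_n\to1$ so that $\io\ln\rho_0\,dx=0$. We can then solve $Au_{0,n}=\ln\rho_0$. By Lemma \ref{energy}, we obtain a strong solution on $\Omega_T$ for each $T$ less than the lifespan $T_n$. A strong solution on $\Omega_{T_n}$ would coincide with it, by uniqueness, and would violate the lower bound in (D1). \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

Fix a smooth function $q$ on $\R^N$ with $0<q\le1$ away from $0$, $q=|x|^2$ near $0$, and $q=1$ outside $B_1$. Touchdown profiles are competitors in \eqref{estar}. We first show that no others are needed.

\begin{lem}\label{dens}
The infimum of $E$ over touchdown profiles equals $E_*$. It is zero if $N\ge4$.
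\end{lem}

\begin{proof}
Let $N\le3$, let $\rho$ be a competitor in \eqref{estar}, and let $\rho(x_0)=0$ with $x_0\in\ob$. For small $h$ put $\Omega^h=\Omega\cap(x_0+B_{4h})$ and $e_h=h^{2-N/2}\|\nabla^2\rho\|_{2,\Omega^h}$. We claim that
\begin{equation}\label{small}
\rho\le ce_h\quad\text{on }\Omega^h .
\end{equation}
By the scaled Poincar\'e, Sobolev and trace inequalities, there is an affine function $\ell$ with $|\rho-\ell|\le ce_h$ on $\Omega^h$. If $x_0\in\po$, we may also assume that the mean of $|\nabla(\rho-\ell)|$ over $\po\cap(x_0+B_{4h})$ is at most $ce_h/h$. Since $\rho\ge0=\rho(x_0)$,
\[
\nabla\ell\cdot(x-x_0)\ge-ce_h\quad\text{on }\Omega^h .
\]
If $x_0\in\Omega$, this gives $|\nabla\ell|\le ce_h/h$. If $x_0\in\po$, take $x=x_0+h(v-\nu(x_0))$ with $v$ a unit tangent vector. This gives $|\nabla\ell|\le ce_h/h+2|\nabla\ell\cdot\nu(x_0)|$. The Neumann condition gives $|\nabla\ell\cdot\nu(x_0)|\le ce_h/h+ch|\nabla\ell|$. So again $|\nabla\ell|\le ce_h/h$, and \eqref{small} follows.

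Choose a ball $x_h+B_h\Subset\Omega^h$ and set
\[
\rho^h=(1-\chi_h)\rho+h^2q\Big(\frac{x-x_h}h\Big),\qquad\chi_h=\chi\Big(\frac{x-x_h}h\Big).
\]
By \eqref{small} and interpolation, $\|\rho^h-\rho\|_{W^{2,2}(\Omega)}\le c\|\nabla^2\rho\|_{2,\Omega^h}+ch^{N/2}\to0$. Also,
\[
\io\ln\rho^h\,dx\ge\int_{\Omega\setminus(x_h+B_h)}\ln\rho\,dx-ch^N|\ln h|\ge-o(1).
\]
So $\gamma_h\rho^h$ is a touchdown profile for some $\gamma_h\le1+o(1)$. Its energy is at most $E(\rho)+o(1)$.

If $N\ge4$, use the same formula with $\rho=1$, a fixed point $x_h=x_0\in\Omega$, and $\chi_h=\theta(\ln|x-x_0|/\ln h)$. Here $\theta$ is smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Then $\|\chi_h\|^2_{W^{2,2}(\Omega)}\le c/|\ln h|$, so the energies tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) The case $N\ge4$ is in Lemma \ref{dens}. For $N\le3$, the oscillation of $\rho\in\W$ is at most $cE(\rho)^{1/2}$. A competitor in \eqref{estar} has minimum $0$ and maximum at least $1$. Hence $E_*\ge c^{-2}$.

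(ii) Let $\rho_0=e^{-\Delta u_0}$. If $N\ge4$, then $\rho_0=1$ and the solution is constant. Let $N\le3$ and $E(\rho_0)<E_*$. The set
\[
\mathcal K=\Big\{\rho\in\W:\ 0\le\min_{\ob}\rho\le1,\ \ E(\rho)\le E(\rho_0),\ \ \io\ln\rho\,dx\ge0\Big\}
\]
is compact in $C(\ob)$, by the Sobolev embedding, lower semicontinuity of $E$, and Fatou's lemma. By \eqref{estar} its elements are positive, and so they are uniformly positive.

The set $\mathcal K$ contains $\rho_0$. By Lemma \ref{energy}, the maximal solution stays in $\mathcal K$ and is the unique strong solution. If $T_*$ were finite, \eqref{en} would show that $\rho(\cdot,t)$ converges in $L^2(\Omega)$ as $t\to T_*$. By compactness it would converge uniformly to an element of $\mathcal K$, contrary to (P1). So the solution is global.

Since $z=\ln\rho$ is bounded, \eqref{contr} with $\tilde z=0$ gives
\[
\frac12\frac d{dt}\|z\|_-^2=-\io z(\rho-1)\,dx\le-c\|z\|_-^2 .
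\]
Moreover, $c\|\rho-1\|_{2,\Omega}^2\le\io z(\rho-1)\,dx\le\|z\|_-E(\rho_0)^{1/2}$. So $\rho-1$ decays exponentially in $L^2(\Omega)$. Interpolation with the $W^{2,2}$ bound gives exponential decay in $L^\infty(\Omega)$, for $\rho-1$ and hence for $\Delta u$.

Now suppose $E(\rho_0)=E_*$ and $\Delta u_0$ is bounded. Then $\rho_0$ is positive, continuous and not constant. The local solution is therefore not stationary on any interval $[0,t]$. By \eqref{en} its energy falls below $E_*$ at once, and the previous case applies.

(iii) By Lemma \ref{dens} there is a touchdown profile with energy less than $s$. Apply Theorem \ref{thm2} to it and take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (i) follows from Lemma \ref{loc} with $b=1$ and $F=0$, together with Lemma \ref{energy}.

For (ii), fix $x_0\in\Omega$. For small $h$, the function $\rho_*=\gamma_hq((x-x_0)/h)$ is a smooth touchdown profile for a suitable $\gamma_h=1+O(h^N)$. It satisfies $\|\ln\rho_*\|_{p,\Omega}=O(h^{N/p})$ and $\ln\rho_*\le ch^N$. Take $h$ small, and then $n$ large in Theorem \ref{thm2}.
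\end{proof}

\end{document}
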